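# Cercignani's conjecture for the relativistic Boltzmann and Boltzmann-Fermi-Dirac equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the threshold for Cercignani's conjecture in special relativity, for classical particles and for fermions at any positive temperature. Let $s$ be the squared energy in the centre-of-momentum frame. The conjecture is true if the cross section grows at least like $s/\log s$, and false if it is $o(s/\log s)$. In particular it is true for the cross section of Fermi's theory of weak interactions. Below the threshold it holds with an arbitrarily small loss in the exponent, without any smoothness, pointwise lower bound or non-saturation assumption. We deduce global well-posedness and exponential relaxation for the spatially homogeneous relativistic Fermi gas with large data.

## 1. Introduction

The relativistic Boltzmann equation describes dilute gases whose thermal energy is comparable to their rest energy. With the quantum factors of Nordheim, Uehling and Uhlenbeck, it is the standard kinetic model for hot fermions, such as neutrinos in the early universe [13, 14].

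Solutions near equilibrium were studied by Glassey and Strauss [16] and, in the quantum case, by Bae, Jang and Yun [2]. For large data and classical statistics, we mention the Cauchy theories of Lee and Rendall [19] and Strain and Yun [25], and the qualitative convergence theorems of Andréasson [1] and Jang, Strain and Yun [17]. Strain and Tasković [24] bounded a Fisher information by means of the entropy production of the relativistic Landau operator. To our knowledge, the literature contains no inequality between entropy production and relative entropy for the relativistic Boltzmann operator, in either statistics. We establish such inequalities here.

The rest of this section fixes the setting and explains the approach. The results are stated in Section 2 and proved in Sections 3 to 5. Appendix A collects kinematic estimates, and Appendix B contains the local Cauchy theory.

### 1.1. The relativistic collision operator

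The rest mass and the speed of light equal $1$. For $p,q\in\mathbb R^3$, set
$$p^0=\sqrt{1+|p|^2},\quad P=p+q,\quad P^0=p^0+q^0,\quad s=(P^0)^2-|P|^2,\quad g=\sqrt{s-4}.$$
The pairs $(p',q')$ with the same total $(P^0,P)$ form a *fibre*, parametrized by $\omega\in\mathbb S^2$:
$$p'=\frac P2+\frac g2\Big(\omega+\frac{(P\cdot\omega)P}{\sqrt s\,(P^0+\sqrt s)}\Big),\qquad q'=P-p',\qquad p'^0=\frac{P^0}2+\frac{g}{2\sqrt s}P\cdot\omega. \tag{1.1}$$
We write $f,f_*,f',f'_*$ for the values of $f$ at $p,q,p',q'$, and $d\omega$ for the uniform probability measure. The equation is $\partial_tf=Q_\varepsilon(f)$, where
$$Q_\varepsilon(f)=\iint B\,\big[f'f'_*\,\varpi-ff_*\,\varpi'\big]\,d\omega\,dq,\qquad B=\frac{g\sqrt s}{p^0q^0}\,\sigma(g,\theta),$$
$$\varpi=(1-\varepsilon f)(1-\varepsilon f_*),\qquad \varpi'=(1-\varepsilon f')(1-\varepsilon f'_*).$$
Here $\sigma$ is the cross section and $\theta$ is the scattering angle in the centre-of-momentum frame. We take $\varepsilon=0$ for classical particles, and $\varepsilon=1$ with $0\le f\le1$ for fermions. Any other $\varepsilon>0$ reduces to $\varepsilon=1$ by considering $\varepsilon f$.

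We use the standard two-body phase space formula [23]
$$\delta(P^0-p'^0-q'^0)\,\delta(P-p'-q')\,\frac{dp'\,dq'}{p'^0q'^0}=2\pi\frac g{\sqrt s}\,d\omega. \tag{1.2}$$
It shows that the measure $d\mathfrak m=\frac{dp\,dq}{p^0q^0}d\omega$ on quadruples $(p,q,p',q')$ is invariant under $p\leftrightarrow q$, under $p'\leftrightarrow q'$, and under $(p,q)\leftrightarrow(p',q')$. The operator
$$\Pi F(p,q)=\int F(p',q')\,d\omega$$
is the orthogonal projection of $L^2(dp\,dq/p^0q^0)$ onto the functions of $(P^0,P)$.

We write $\mathcal B_R=\{p^0<R\}$ and $\|f\|_{L^1_k}=\int|f|\,(p^0)^k\,dp$.

### 1.2. Equilibrium distributions

The *Jüttner distributions* are the functions $J=\exp(c-\alpha p^0-\xi\cdot p)$ with $\alpha>|\xi|$. Let
$$\varphi_\varepsilon(x)=\frac{x}{1-\varepsilon x},\qquad \varphi_1(1)=+\infty.$$
An *equilibrium* is a function $\mathcal N$ such that $\varphi_\varepsilon(\mathcal N)$ is a Jüttner distribution.

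### 1.3. Entropy

Set $\Phi_0(x)=x\log x-x$ and $\Phi_1(x)=x\log x+(1-x)\log(1-x)$, so that $\Phi_\varepsilon'=\log\varphi_\varepsilon$. Define
$$H_\varepsilon(f)=\int\Phi_\varepsilon(f)\,dp,\qquad \Psi_\varepsilon(x|y)=\Phi_\varepsilon(x)-\Phi_\varepsilon(y)-\Phi'_\varepsilon(y)(x-y).$$
We shall use the elementary relations
$$(\sqrt x-\sqrt y)^2\le\Psi_0(x|y)\le C(\sqrt x-\sqrt y)^2\Big(1+\log_+\frac xy\Big),\qquad 0\le\Psi_1(x|y)-\Psi_0(x|y)\le\frac{(x-y)^2}{1-y}. \tag{1.3}$$

The next proposition separates the two ingredients of Borsoni's comparison of relative entropies [5, Theorem 1]. The existence of $\mathcal M^f$ is known [14].

**Proposition 1.** *Let $f\in L^1_1$ have finite entropy, with $f\geq0$ and $\varepsilon f\le 1$. Assume that $\{f>0,\ \varepsilon f<1\}$ has positive measure. Then a unique equilibrium $\mathcal M^f$ has the same integrals as $f$ against $1,p,p^0$, and*
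$$H_\varepsilon[f|\mathcal M^f]:=H_\varepsilon(f)-H_\varepsilon(\mathcal M^f)=\min_{\mathcal N\ \text{equilibrium}}\int\Psi_\varepsilon(f|\mathcal N)\,dp. \tag{1.4}$$
*Moreover, for $0\le x<1/\varepsilon$ and $0<y<1/\varepsilon$,*
$$\Psi_\varepsilon(x|y)\le\Psi_0\big(\varphi_\varepsilon(x)\,|\,\varphi_\varepsilon(y)\big). \tag{1.5}$$

*Proof.* With $J=\varphi_\varepsilon(\mathcal N)$, the integral in (1.4) equals
$$H_\varepsilon(f)-\int f\log J+\int\varepsilon^{-1}\log(1+\varepsilon J),$$
where the last integrand is $J$ if $\varepsilon=0$. This is a smooth, strictly convex function of $(c,\alpha,\xi)$. By Fatou's lemma it tends to $+\infty$ at the finite boundary points, where $J$ is not integrable. It also tends to $+\infty$ when $|(c,\alpha,\xi)|\to\infty$, since then $|\log J|\to\infty$ a.e. along subsequences. So it has a unique critical point, which is its minimum. The critical point equations say that the moments match, and (1.4) follows.

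For (1.5), write
$$\Psi_\varepsilon(x|y)=\int_{\varphi_\varepsilon(y)}^{\varphi_\varepsilon(x)}\frac{x-\varphi_\varepsilon^{-1}(t)}{t}\,dt,$$
and use that $\varphi_\varepsilon^{-1}$ is increasing and $1$-Lipschitz. ∎

### 1.4. Entropy production

Let $\mathcal G(x,y)=(x-y)\log(x/y)\in[0,\infty]$, with $\mathcal G(0,0)=0$. The entropy production is
$$\mathcal D_\varepsilon(f)=\frac14\iiint B\,\mathcal G\big(ff_*\varpi',\,f'f'_*\varpi\big)\,d\omega\,dq\,dp.$$
Formally, $\frac d{dt}H_\varepsilon[f|\mathcal M^f]=-\mathcal D_\varepsilon(f)$ along solutions.

### 1.5. Trend to equilibrium and Cercignani's conjecture

Cercignani [8] conjectured that the entropy production dominates the relative entropy, with a constant depending only on mass, energy and entropy. For Newtonian gases, Bobylev and Cercignani [4] showed that this fails for the usual kernels. Villani [27], following Toscani and Villani [26], proved it for super-quadratic kernels. For general kernels he obtained the exponent $1+\alpha$ for every $\alpha>0$, assuming smoothness, moments and a pointwise lower bound. See [11] for a survey, and [18] for a recent version under pointwise upper and lower bounds. Villani's proof exploits the compatibility of Newtonian collisions with the Ornstein-Uhlenbeck semigroup, which is lost in (1.1).

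Borsoni [5] carried Villani's inequalities over to Newtonian fermions satisfying $1-\varepsilon f\ge\kappa_0$, and they were applied to solutions in [6]. His idea is that the change of unknown $f\mapsto\varphi_\varepsilon(f)$ compares the relative entropies as well as the productions, although it does not preserve the moments.

**Our purpose is to settle the conjecture for relativistic gases, in both statistics.**

We use Borsoni's idea in the form (1.4)–(1.5). By (1.4), any equilibrium may serve as a reference, so we can let the entropy production select it. Since (1.5) is pointwise, it tolerates weights and can be applied outside an exceptional set. We therefore work with the bounded classical density
$$z=\min(\varphi_\varepsilon(f),K).$$
Two facts remain to be proved. The first is a classical inequality for bounded densities, which has to be established without the semigroup. The second is that the production itself controls the set where the truncation acts. The second fact removes $\kappa_0$.

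## 2. Main results

### 2.1. A weighted entropy-entropy production inequality

For $\Lambda\ge1$, let $\mathcal C_\varepsilon(\Lambda)$ be the set of $f\ge0$ with $\varepsilon f\le1$, $\|f\|_{L^1_1}\le\Lambda$, and
$$\int f\ge\Lambda^{-1},\ \ H_0(f)\le\Lambda\quad\text{if }\varepsilon=0,\qquad\qquad H_1(f)\le-\Lambda^{-1}\quad\text{if }\varepsilon=1.$$
These bounds are propagated by the conservation laws and the $H$-theorem. Every fermionic density of finite energy, other than an indicator function, belongs to some $\mathcal C_1(\Lambda)$.

We assume that, for some $\sigma_0>0$ and $\beta\ge0$,
$$\sigma(g,\theta)\ge\sigma_0\min(1,g^\beta)\,\nu(s). \tag{2.1}$$
Here $\nu:[1,\infty)\to(0,\infty)$ satisfies $\nu(1)=1$, and
$$r^\beta\nu(r)\ \text{ is nondecreasing},\qquad w(r):=\frac{\nu(r)\log(er)}r\ \text{ is nonincreasing}. \tag{2.2}$$
The main examples are $\nu(r)=r^{-\beta}$ and $\nu(r)=r/\log(er)$. In the second, $w\equiv1$.

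**Theorem 1. Weighted inequality.** *Let $\varepsilon\in\{0,1\}$ and assume (2.1)–(2.2). There is $C$, depending only on $\Lambda,\sigma_0,\beta,\nu$, with the following property. For every $f\in\mathcal C_\varepsilon(\Lambda)$ there is an equilibrium $\mathcal N=\varphi_\varepsilon^{-1}(J)$ such that*
$$C^{-1}e^{-Cp^0}\le J\le Ce^{-p^0/C} \tag{2.3}$$
*and*
$$\int w(p^0)\,\Psi_\varepsilon(f|\mathcal N)\,dp+\int\nu(p^0)\big(\sqrt f-\sqrt{\mathcal N}\big)^2(1+\log_+f)\,dp\le C\,\mathcal D_\varepsilon(f). \tag{2.4}$$

For the Newtonian Landau operator, a lower bound by a weighted relative entropy was obtained in [7].

**Remark 1.** The proof is constructive for $\varepsilon=0$. For $\varepsilon=1$ it uses compactness once, in Lemma 5, so the constant is not explicit. That lemma is not needed if $1-f\ge\kappa_0>0$.

### 2.2. Cercignani's conjecture for the relativistic operators

**Corollary 2.** *Let $\varepsilon\in\{0,1\}$.*

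- **The conjecture holds at and above the threshold.** *Assume $\sigma\ge\sigma_0\min(1,g^\beta)\,s/\log s$. Then there is $\lambda=\lambda(\Lambda,\sigma_0,\beta)>0$ such that*
$$\mathcal D_\varepsilon(f)\ge\lambda\,H_\varepsilon[f|\mathcal M^f]\qquad\text{for all }f\in\mathcal C_\varepsilon(\Lambda). \tag{2.5}$$

- **It almost holds for general cross sections.** *Assume $\sigma\ge\sigma_0\min(1,g^\beta)\,s^{-\beta}$. Let $\alpha>0$ and $k=1+(1+\beta)/\alpha$. Then, for $f\in\mathcal C_\varepsilon(\Lambda)$,*
$$\mathcal D_\varepsilon(f)\ge\lambda_\alpha\Big(1+\int f\,(1+\log_+f)\,(p^0)^k\,dp\Big)^{-\alpha}H_\varepsilon[f|\mathcal M^f]^{1+\alpha}, \tag{2.6}$$
*where $\lambda_\alpha>0$ depends only on $\alpha,\Lambda,\sigma_0,\beta$.*

- **It fails below the threshold.** *Assume that $\bar\sigma(g)=\int\sigma\,d\omega$ is locally bounded on $[0,\infty)$ and is $o(s/\log s)$ at infinity. Then for every $k\ge1$ there are $\Lambda$ and a family $(f_T)\subset\mathcal C_\varepsilon(\Lambda)$, bounded in $L^1_k\cap L^\infty$, such that $\mathcal D_\varepsilon(f_T)/H_\varepsilon[f_T|\mathcal M^{f_T}]\to0$.*

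**Remark 2.** The Newtonian super-quadratic kernels are not physical, but the relativistic threshold is reached by a physical law. In Fermi's theory, the squared amplitude for neutrino-neutrino scattering is proportional to $(p^\mu q_\mu)(p'^\mu q'_\mu)$, see [13]. In a spin-averaged model with one species of unit mass, this gives $\sigma=\mathrm{const}\cdot(s-2)^2/s$, to which (2.5) applies.

### 2.3. Convergence towards equilibrium

Let $\mathcal X$ be the set of functions $0\le f\le1$ that belong to every $L^1_k$. A *solution* is an $\mathcal X$-valued map which is $C^1$ in time in every $L^1_k$ and satisfies $\partial_tf=Q_1(f)$.

**Theorem 2. Relaxation of the relativistic Fermi gas.** *Assume that, for some $a\in[0,1]$,*
$$\sigma_0\min(1,g^\beta)\,s^a\le\sigma(g,\theta)\le\sigma_1s^a. \tag{2.7}$$
*Every $f^{in}\in\mathcal X$ gives rise to a unique global solution. Unless this solution is a stationary indicator function, there are an equilibrium $\mathcal M$, with the mass, momentum and energy of $f^{in}$, and constants $\lambda,C,C_k>0$ such that*
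$$H_1[f(t)|\mathcal M]\le Ce^{-\lambda t},\qquad \|f(t)-\mathcal M\|_{L^1_k}\le C_ke^{-\lambda t/2}\qquad(t\ge0,\ k\ge0).$$

There is no restriction on the temperature. The range goes from constant cross sections ($a=0$) to Fermi's ($a=1$). At $a=1$ the moment estimates are critical, and global existence needs a separate argument.

## 3. Proof of Theorem 1

We first record a consequence of the bounds defining $\mathcal C_\varepsilon(\Lambda)$. On $[0,1]$ we have $|\Phi_\varepsilon(x)|\le Cx^{7/8}$, and for every set $E$,
$$\int_Ef^{7/8}\le\Big(\int_Ef\sqrt{p^0}\Big)^{7/8}\Big(\int_E(p^0)^{-7/2}\Big)^{1/8}. \tag{3.1}$$
So in both statistics the mass is bounded below and $\int f\log_+f$ is bounded above. With the energy bound, this gives $R\ge2$ and $\eta\in(0,1)$, depending only on $\Lambda$, such that
$$A:=\{p\in\mathcal B_R:f(p)\ge\eta\}\quad\text{satisfies}\quad|A|\ge\eta. \tag{3.2}$$

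### 3.1. Key element of the proof

For $0<\delta<1$, define the following function of $(P^0,P)$:
$$b_\delta=P^0\nu(P^0)\,\mathbf 1\{g\ge\delta,\ \delta P^0\le s\le P^0/\delta\}.$$
By (2.2), $(r/r')^\beta\le\nu(r')/\nu(r)\le r'/r$ for $r\le r'$. Together with (2.1) and Lemma 7(a), this gives
$$\frac{b_\delta}{p^0q^0}\le C_\delta B,\qquad\qquad\frac{b_\delta}{p^0q^0}\le4\,q^0\nu(p^0), \tag{3.3}$$
$$\frac{b_\delta}{p^0q^0}\ge c_L\,\nu(p^0)\qquad\text{if }q\in\mathcal B_L,\ \ g\ge\delta,\ \ \delta\le\frac1{4L}. \tag{3.4}$$
For $z\ge0$, put $F=zz_*$, $F'=z'z'_*$ and $h=\sqrt z$. We introduce a capped classical production,
$$\mathcal E_\delta(z)=\int b_\delta\,\min\big\{\mathcal G(F,F'),\ (F+F')\log(eP^0)\big\}\,d\mathfrak m.$$
The minimum is at least $(\sqrt F-\sqrt{F'})^2$. By Jensen's inequality,
$$\int b_\delta\,\big|(1-\Pi)(hh_*)\big|^2\,d\mathfrak m\le\mathcal E_\delta(z). \tag{3.5}$$

**Proposition 3.** *Let $0\le z\le K$ and $\|z\|_{L^1_1}\le K'$. Assume that $z\ge\eta$ on a set $A\subset\mathcal B_R$ with $|A|\ge\eta$. There are $\delta$ and $C$, depending only on $K,K',R,\eta,\beta$, and a Jüttner distribution $J$ satisfying (2.3), such that*
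$$\int\nu(p^0)(\sqrt z-\sqrt J)^2\,dp+\int w(p^0)\,\Psi_0(z|J)\,dp\le C\,\mathcal E_\delta(z).$$

Step 1 below combines two devices of Desvillettes: differentiating along the fibres [9], and recovering a gradient by testing in the second variable [10]. The second was adapted to the relativistic Landau operator in [24]. We apply them to $\sqrt z$, in $H^{-1}$.

*Proof.* No constant in this proof depends on $\delta$.

**Step 1. Bounded momenta.** For $L\ge R+1$, let
$$d_L=\|(1-\Pi)(hh_*)\|_{L^2(\mathcal B_L\times\mathcal B_L)}.$$
We construct $j=\exp(c-\alpha p^0-\xi\cdot p)$, independent of $L$ and with $|c|+|\alpha|+|\xi|\le C$, such that
$$\|h-j\|_{L^2(\mathcal B_L)}\le C_L\,d_L. \tag{3.6}$$

Let $v=p/p^0=\nabla p^0$, and consider the three vector fields
$$V=(v-v_*)\times(\nabla_p-\nabla_q).$$
They annihilate $P$ and $P^0$, and they are divergence free because $v$ is a gradient. Mollifying $\Pi(hh_*)$ in the variables $(P^0,P)$, we find $\iint\Pi(hh_*)\,V\phi\,dp\,dq=0$ for every test function $\phi$. Hence
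$$\Big|\iint hh_*\,V\phi\,dp\,dq\Big|\le Cd_L\|\nabla\phi\|_{L^2},\qquad\phi\in H^1_0(\mathcal B_L\times\mathcal B_L). \tag{3.7}$$

Write $\langle u\rangle=\int hu\,dp$. Fix $0\le\chi\in C_c^\infty(\mathcal B_{R+1})$ equal to $1$ on $\mathcal B_R$. For a unit vector $(y_0,y)\in\mathbb R^4$, the set $\{p\in\mathcal B_R:|y_0+y\cdot v|\le t\}$ has measure at most $Ct$. Since $h\ge\sqrt\eta$ on $A$, the matrix $\langle\chi\,(1,v)\otimes(1,v)\rangle$ is bounded below by a positive constant.

Inverting this matrix, we obtain functions $\psi_1,\psi_2,\psi_3$, each equal to $\chi$ times an affine function of $v$, such that
$$\|\psi_k\|_{C^1}\le C,\qquad\langle\psi_k\rangle=0,\qquad\langle v\psi_k\rangle=e_k.$$
The vectors $\mathbf a_k=\langle\nabla\psi_k\rangle$ and $\mathbf b_k=\langle v\times\nabla\psi_k\rangle$ are bounded by $C$. Taking $\phi=\zeta(p)\psi_k(q)$ in (3.7) gives
$$\big|e_k\times\langle\nabla\zeta\rangle+\langle v\zeta\rangle\times\mathbf a_k-\langle\zeta\rangle\mathbf b_k\big|\le Cd_L\|\zeta\|_{H^1},\qquad\zeta\in H^1_0(\mathcal B_L). \tag{3.8}$$

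For $\zeta=\psi_i$ this reads $|e_k\times\mathbf a_i+e_i\times\mathbf a_k|\le Cd_L$. The case $i=k$ shows that $\mathbf a_k$ is parallel to $e_k$ up to $Cd_L$. The case $i\ne k$ then gives $|\mathbf a_k-\alpha e_k|\le Cd_L$, with $\alpha=\mathbf a_1\cdot e_1$.

Insert this in (3.8), take the cross product with $e_k$, and sum over $k$. Since $\sum_ke_k\times(e_k\times y)=-2y$, we get
$$\big|\langle\nabla\zeta-(\alpha v+\xi)\zeta\rangle\big|\le Cd_L\|\zeta\|_{H^1},\qquad\xi=-\frac12\sum_ke_k\times\mathbf b_k.$$
With $\ell=\alpha p^0+\xi\cdot p$, replacing $\zeta$ by $e^\ell\zeta$ shows that $\|\nabla(he^\ell)\|_{H^{-1}(\mathcal B_L)}\le C_Ld_L$.

On a ball, Nečas' inequality states that $\|u-\bar u\|_{L^2}\le C_L\|\nabla u\|_{H^{-1}}$, where $\bar u$ is the mean of $u$. It is the dual form of Bogovskii's estimate [15, §III.3]. So $he^\ell$ is within $C_Ld_L$ of its mean over $\mathcal B_L$, and hence also of its mean over $\mathcal B_R$. The latter lies in $[C^{-1},C]$. Calling it $e^c$, we obtain (3.6).

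**Step 2. Small relative momenta and decay of $j$.** Set
$$J=j^2,\qquad r=h-j,\qquad u=hh_*-jj_*=rh_*+jr_*.$$
Since $jj_*$ is constant on fibres, $(1-\Pi)(hh_*)=(1-\Pi)u$.

Let $\delta\le1/(4L)$. By (3.4) and (3.5), the region $g\ge\delta$ contributes at most $C_L\mathcal E_\delta$ to $d_L^2$. The rest lies in $\{g<\delta,\ P^0<2L\}$. This set is a union of fibres, so $1-\Pi$ is a contraction on it. Applying the contraction to $hh_*$ and to $u$, and using Lemma 7(b), we find
$$d_L^2\le C_L\mathcal E_\delta+C_L\delta^3\min\big(1,\|r\|^2_{L^2(\mathcal B_{2L})}\big). \tag{3.9}$$

Suppose that $\alpha-|\xi|\le1/L$. Choose a unit vector $n$ with $\xi=-|\xi|n$. On the cylinder
$$\{tn+y:\ 0\le t\le L-3,\ y\perp n,\ |y|\le1\}\subset\mathcal B_L$$
we have $\ell\le(\alpha-|\xi|)t+C\le C$. Therefore $\|j\|^2_{L^2(\mathcal B_L)}\ge(L-3)/C$.

Fix $L=L_*$ so large that this lower bound exceeds $(\sqrt{K'}+1)^2$. By (3.6) and (3.9), there is $\delta_*>0$ such that $\|r\|_{L^2(\mathcal B_{L_*})}\le1$ whenever $\delta\le\delta_*$ and $\mathcal E_\delta\le\delta_*$. Since $\|h\|_{L^2}\le\sqrt{K'}$, we must then have $\alpha-|\xi|>1/L_*$, and $J$ satisfies (2.3).

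If instead $\mathcal E_\delta>\delta_*$, the proposition holds with $J=e^{-p^0}$, because its left side is at most $C\int(z+J)p^0$. From now on we assume $\delta\le\delta_*$ and $\mathcal E_\delta\le\delta_*$.

**Step 3. Large momenta.** Let $X=\int\nu(p^0)r^2\,dp$, which is finite. By (3.3) and symmetry,
$$\int b_\delta u^2\,d\mathfrak m\le CX. \tag{3.10}$$
For $L\ge5R$, let $S=\{p^0\ge L,\ q\in A\}$. On $S$ we have $g\ge1$, by Lemma 7(a). The set $S$ occupies a small part of each fibre: Lemma 7(c) gives
$$\Pi\mathbf 1_S\le\frac{4R}{P^0}\,\mathbf 1_{P^0\ge L}. \tag{3.11}$$
Square the identity
$$rh_*=(1-\Pi)(hh_*)+\Pi u-jr_*$$
and integrate it over $S$ against $b_\delta\,d\mathfrak m$. We bound the left side from below by (3.4). The three terms on the right are bounded by (3.5), by (3.10)–(3.11), and by (3.3), respectively. This gives
$$\int_{p^0\ge L}\nu r^2\le C\mathcal E_\delta+\frac CLX+CX\int_{p^0\ge L}p^0J\le C\mathcal E_\delta+\frac CLX,$$
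with $C$ independent of $L$. Adding (3.6) and (3.9),
$$X\le C_L\mathcal E_\delta+\Big(\frac CL+C_L\delta^3\Big)X.$$
We fix $L$ large and then $\delta$ small, and obtain $X\le C\mathcal E_\delta$.

**Step 4. The logarithmic gain.** Let $Z=\{p^0\ge L',\ z\ge p^0J\}$, with $L'\ge5R$ to be chosen. Outside $Z$, (1.3) gives
$$w\,\Psi_0(z|J)\le C_{L'}\,w\,r^2\log(ep^0)\le C_{L'}\,\nu r^2.$$
On $Z$ we have $w\,\Psi_0(z|J)\le Cwzp^0\le C\nu z\log p^0$. By (3.4), it remains to bound
$$\int\mathbf 1_{Z\times A}\,b_\delta\,F\log p^0\,d\mathfrak m.$$

The collisions with $F\ge\sqrt{p^0}F'$ contribute at most $4\mathcal E_\delta$, by the definition of $\mathcal E_\delta$. For the other collisions, if $L'$ is large enough,
$$F'\ge F/\sqrt{p^0}\ge C^{-1}\sqrt{p^0}\,JJ_*\ge4J'J'_*.$$
Then $F'\le4u(p',q')^2$, and so $F\log p^0\le4\sqrt{P^0}\log(P^0)\,u(p',q')^2$. By the symmetry of $\mathfrak m$ and (3.11), these collisions contribute at most
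$$16R\int b_\delta\,\frac{\log P^0}{\sqrt{P^0}}\,u^2\,d\mathfrak m\le CX\le C\mathcal E_\delta.\qquad∎$$

### 3.2. Large values and saturation

In this subsection $f\in\mathcal C_\varepsilon(\Lambda)$, and $A$ is given by (3.2).

**Lemma 4.** *There are $\delta_0\in(0,1/(4R)]$ and $C_1$, depending only on $\Lambda$, such that for every $p$ the set*
$$W_p=\big\{(q,\omega):\ q\in A,\ \ g\ge\delta_0,\ \ \max(f',f'_*)\le C_1(p^0)^{-3/2}\big\}$$
*has measure at least $\eta/4$.*

*Proof.* By Lemma 7(b), $|\{q\in A:g\ge\delta_0\}|\ge\eta/2$ for small $\delta_0$. We also have $|\{f>\tau\}|\le\Lambda/\tau$. By (A.2), the condition $\max(f',f'_*)>\tau$ therefore removes a set of measure at most $C\tau^{-2/3}/p^0$. Take $\tau=C_1(p^0)^{-3/2}$ with $C_1$ large. ∎

For a slow fermion, the collisions in $W_p$ may be blocked by the exclusion principle. The next lemma provides it with fast collision partners. Its first step is a relativistic form of Lions' weak continuity argument [20]; see also [1]. In the Newtonian case, the states of zero production were classified by Lu [21].

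**Lemma 5.** *For every $L_1$ there are $D_1,R_1,\eta_1>0$ such that every $f\in\mathcal C_1(\Lambda)$ with $\mathcal D_1(f)\le D_1$ satisfies*
$$|\{L_1\le q^0<R_1,\ f(q)\ge\eta_1\}|\ge\eta_1.$$

*Proof.* We may assume equality in (2.1). If the lemma fails, there are $f_n\in\mathcal C_1(\Lambda)$ with $\mathcal D_1(f_n)\to0$ which converge weakly-$*$ in $L^\infty$ to some $f$ vanishing outside $\mathcal B_{L_1}$. By convexity and the tightness given by (3.1), $H_1(f)\le-1/\Lambda$. So $I=\{0<f<1\}$ is bounded and has positive measure.

**Step 1. The limit satisfies detailed balance.** Let
$$\Delta(f)=f'f'_*\varpi-ff_*\varpi'=f'f'_*(1-f-f_*)-ff_*(1-f'-f'_*).$$
Since $\mathcal G(x,y)\ge(x-y)^2$ on $[0,1]^2$, the bounded sequence $\Delta(f_n)$ tends to $0$ in $L^1_{loc}(\mathfrak m)$.

Let $\mu$ be the measure $dp/p^0$ on the mass hyperboloid in $\mathbb R^4$. By (1.2), for bounded, compactly supported functions $u_i$, the convolution $u_1\mu*u_2\mu$ is the bounded function $2\pi\frac g{\sqrt s}\Pi(u_1\otimes u_2)$, and
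$$2\pi\int\frac g{\sqrt s}\,u_1(p)u_2(q)u_3(p')u_4(q')\,d\mathfrak m=\big(u_1\mu*u_2\mu,\ u_3\mu*u_4\mu\big)_{L^2(\mathbb R^4)}. \tag{3.12}$$
When the $u_i$ converge weakly-$*$, with supports in a fixed ball, both convolutions converge weakly in $L^2$.

If $u_2$ is fixed and smooth, the first convolution converges strongly. Indeed, $u_1\mu$ is bounded in $H^{-1}(\mathbb R^4)$ by the trace theorem. The hyperboloid has nonvanishing Gaussian curvature, so $|\widehat{u_2\mu}(x)|\le C(1+|x|)^{-3/2}$ [22, Ch. VIII, §3]. The convolution is thus bounded in $H^{1/2}$, with fixed compact support.

Each monomial in $\Delta$ omits at least one of the four momenta. We can therefore pass to the limit in $\Delta(f_n)$ against $\frac g{\sqrt s}\zeta_1(p)\zeta_2(q)\zeta_3(p')\zeta_4(q')$, for all $\zeta_i\in C_c^\infty$. Hence $\Delta(f)=0$ a.e. In particular, for almost every collision, $q,p',q'\in I$ implies $p\in I$.

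**Step 2. Such a set cannot be bounded.** Define
$$\Gamma(p)=\iint\frac g{\sqrt s}\,\mathbf 1_I(q)\mathbf 1_I(p')\mathbf 1_I(q')\,d\omega\,\frac{dq}{q^0}.$$
Replace $\mathbf 1_I$ by a function $u$ with values in $[0,1]$, supported in a fixed ball. By (A.1), this changes $\Gamma$ by at most $C\|u-\mathbf 1_I\|_{L^2}$, uniformly in $p$. So $\Gamma$ is continuous, and it does not change when $I$ is modified on a null set.

The set $U=\{\Gamma>0\}$ is open and bounded. By Step 1, $U\setminus I$ is null. For $N=I\setminus U$, (3.12) gives
$$\|\mathbf 1_N\mu*\mathbf 1_N\mu\|_{L^2}^2\le2\pi\int_N\Gamma\,d\mu=0,$$
so $N$ is null too. Thus $U$ is nonempty, and we may replace $I$ by $U$ in the definition of $\Gamma$. Since $U$ is open, *every* collision with $g>0$ and $q,p',q'\in U$ has $p\in U$.

Fix $q\in U$, and choose $p\notin U$ minimizing $g(p,q)$. Scatter $(p,q)$ through the angle $\pi/2$. In the centre-of-momentum frame one reads
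$$g(p',q)^2=g(q',q)^2=\tfrac12g(p,q)^2.$$
By minimality, $p',q'\in U$. Then $p\in U$, a contradiction. ∎

**Proposition 6.** *There are $K\ge1$, $C$ and $D_0>0$, with $D_0=\infty$ if $\varepsilon=0$, such that the following holds. If $f\in\mathcal C_\varepsilon(\Lambda)$ and $\mathcal D_\varepsilon(f)\le D_0$, then $\Omega=\{\varphi_\varepsilon(f)>K\}$ satisfies*
$$\int_\Omega\nu(p^0)\,f\log\big(ep^0(1+f)\big)\,dp\le C\,\mathcal D_\varepsilon(f). \tag{3.13}$$

*Proof.* Let
$$\Omega_0=\{f\ge1/2,\ p^0\ge L_0\}\cup\{f\ge K_0\},$$
with $L_0$ and $K_0>1$ large. The second set is empty for fermions.

Let $p\in\Omega_0$ and $(q,\omega)\in W_p$. Then $B\ge c\,\nu(p^0)$ by (3.3)–(3.4), and
$$ff_*\varpi'\ge\eta f/4,\qquad f'f'_*\varpi\le C_1^2(p^0)^{-3}.$$
The ratio of these two quantities is at least $c\,p^0(1+f)$. For $L_0,K_0$ large, it is therefore at least $\sqrt{ep^0(1+f)}\ge2$. So
$$\mathcal G(ff_*\varpi',f'f'_*\varpi)\ge cf\log\big(ep^0(1+f)\big).$$
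Integration proves (3.13) with $\Omega_0$ in place of $\Omega$. This settles the case $\varepsilon=0$, with $K=K_0$.

Now let $\varepsilon=1$ and $p^0<L_0$. Apply Lemma 5 with $L_1=8L_0$, take $D_0\le D_1$, and call $A_1$ the resulting set. For $q\in A_1$ we have $g\ge2$ and $B\ge c$. By Lemma 7(c), both $p'^0$ and $q'^0$ exceed $L_0$ for at least half of the values of $\omega$.

The first part of the proof gives $|\Omega_0\cap\mathcal B_{L_0+R_1}|\le CD_0$. By (A.2), for $D_0$ small, we then have $f',f'_*\le1/2$ on a subset of $A_1\times\mathbb S^2$ of measure at least $\eta_1/4$. We may assume $\eta_1\le1$. If $1-f(p)\le\eta_1/16$, then on this subset
$$ff_*\varpi'\ge\eta_1/8,\qquad f'f'_*\varpi\le\eta_1/16.$$
Hence $|\{p^0<L_0,\ 1-f\le\eta_1/16\}|\le C\mathcal D_1(f)$. This proves (3.13) with $K=16/\eta_1$. ∎

### 3.3. Final proof of Theorem 1

If $J$ satisfies (2.3) and $\mathcal N=\varphi_\varepsilon^{-1}(J)$, then (1.3) gives
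$$\Psi_\varepsilon(f|\mathcal N)\le C\big(\sqrt f-\sqrt{\mathcal N}\big)^2(p^0+\log_+f). \tag{3.14}$$
If $\varepsilon=1$ and $\mathcal D_1(f)>D_0$, we take $J=e^{-p^0}$. The left side of (2.4) is then bounded by a constant, and we are done.

Otherwise Proposition 6 applies. Let $z=\min(\varphi_\varepsilon(f),K)$. We have $z\le(1+K)f$, and $z\ge\eta$ on $A$. Proposition 3 provides $\delta$ and $J$, and we set $\mathcal N=\varphi_\varepsilon^{-1}(J)$.

**Comparison of the productions.** We claim that
$$\mathcal E_\delta(z)\le C\,\mathcal D_\varepsilon(f). \tag{3.15}$$
If none of the four momenta lies in $\Omega$, then, as in [5],
$$\mathcal G(ff_*\varpi',f'f'_*\varpi)=\varpi\varpi'\,\mathcal G(F,F')\ge(1+K)^{-4}\mathcal G(F,F').$$
These collisions contribute at most $C\mathcal D_\varepsilon(f)$, by (3.3).

For the other collisions we use the cap, together with
$$b_\delta\log(eP^0)\le C\frac g{\sqrt s}(P^0)^2w(p^0).$$
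By symmetry, their contribution is at most
$$C\int_\Omega\frac{w(p^0)}{p^0}\Big[\iint\frac g{\sqrt s}(P^0)^2(F+F')\,d\omega\,\frac{dq}{q^0}\Big]dp.$$
We show that the bracket is at most $C(p^0)^2$. For the term $F$, this follows from $P^0\le2p^0q^0$. For the term $F'$, we may assume by symmetry that $P^0\le2p'^0$. We bound $z'_*$ by $K$ and apply (A.1) with $M(y)=2y^0$, which gives
$$C\int\frac{(y^0)^2z(y)}{|p-y|}\,dy\le C(p^0)^2\int\frac{z(y)}{|p-y|}\,dy+C\int_{y^0\ge2p^0}y^0z(y)\,dy\le C(p^0)^2.$$
The contribution is thus at most $C\int_\Omega\nu(p^0)\log(ep^0)$. Since $f\ge1/2$ on $\Omega$, (3.13) gives (3.15).

**Comparison of the entropies.** Outside $\Omega$ we have $z=\varphi_\varepsilon(f)$ and $f\le K$. There, $\Psi_\varepsilon(f|\mathcal N)\le\Psi_0(z|J)$ by (1.5). Also $|\sqrt f-\sqrt{\mathcal N}|\le|\sqrt z-\sqrt J|$, because $x\mapsto x/\sqrt{1+\varepsilon x^2}$ is $1$-Lipschitz. This part of (2.4) follows from Proposition 3 and (3.15).

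On $\Omega$ we have $(\sqrt f-\sqrt{\mathcal N})^2\le Cf$. By (3.14) and $w\le\nu$, both integrands in (2.4) are at most $C\nu f\log(ep^0(1+f))$. We conclude by (3.13). ∎

## 4. Proof of Corollary 2

### 4.1. Cross sections at and above the threshold

Apply Theorem 1 with $\nu(r)=r/\log(er)$. Then $w\equiv1$, and (1.4) gives (2.5). ∎

### 4.2. General cross sections

Apply Theorem 1 with $\nu(r)=r^{-\beta}$, and let $G=(\sqrt f-\sqrt{\mathcal N})^2(1+\log_+f)$. By (1.4), (3.14) and Hölder's inequality,
$$H_\varepsilon[f|\mathcal M^f]\le C\int p^0G\le C\Big(\int(p^0)^{-\beta}G\Big)^{\frac1{1+\alpha}}\Big(\int(p^0)^kG\Big)^{\frac\alpha{1+\alpha}}.$$
The first integral on the right is at most $C\mathcal D_\varepsilon(f)$. In the second, use $G\le Cf(1+\log_+f)+\mathcal N$. This gives (2.6). ∎

### 4.3. Inverse result

As in [4], we add a small hot component to an equilibrium. For large $T$, let
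$$J=e^{-p^0},\qquad J_T=T^{-3-k}e^{-p^0/T},\qquad z=J+J_T,\qquad f_T=\varphi_\varepsilon^{-1}(z).$$
The functions $f_T$ lie in a fixed class $\mathcal C_\varepsilon(\Lambda)$ and are bounded in $L^1_k\cap L^\infty$.

Write $zz_*=F_1+F_2$, where $F_1=JJ_*+J_T(J_T)_*$ is constant on fibres. Then $z'z'_*\ge F_1$ and $F_2\le2T^{3+k}F_1$. Restricting by symmetry to $zz_*\ge z'z'_*$, we get
$$\mathcal D_\varepsilon(f_T)\le\mathcal D_0(z)\le\frac12\iiint BF_2\log\Big(1+\frac{F_2}{F_1}\Big)\le C\log T\iint\bar\sigma\,J_T(p)J(q)\,dp\,dq.$$
For every $\tau>0$, Lemma 7(a) gives $\bar\sigma\le C_\tau+\tau\,q^0p^0/\log(4p^0)$. It follows that $\mathcal D_\varepsilon(f_T)=o(T^{1-k})$.

It remains to show that $H_\varepsilon[f_T|\mathcal M^{f_T}]\ge cT^{1-k}$ for large $T$. Suppose that the relative entropy is $o(T^{1-k})$ along a sequence. Then it tends to $0$. By (1.3), a subsequence of $\mathcal M^{f_T}$ converges a.e. to $\varphi_\varepsilon^{-1}(J)$. Its five parameters then converge, so eventually $\mathcal M^{f_T}\le Ce^{-p^0/2}$.

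On $\{T\le p^0\le2T\}$ we have $f_T\ge cT^{-3-k}$. On this set, therefore, $\Psi_\varepsilon(f_T|\mathcal M^{f_T})\ge cT^{-2-k}$. The integral is at least $cT^{1-k}$, a contradiction. ∎

## 5. Proof of Theorem 2

Write $M_k=\|f\|_{L^1_k}$. Lemma 9 provides a unique maximal solution on $[0,T)$, which satisfies the conservation laws and the entropy inequality.

If $H_1(f(t))=0$ for all $t$, then $f$ takes only the values $0$ and $1$. It is absolutely continuous in time for a.e. $p$, so it is stationary. Otherwise, after a shift in time, $f(t)\in\mathcal C_1(\Lambda)$ for some $\Lambda$ and all $t$. We assume this, and set $\mathcal M=\mathcal M^{f(0)}$ and $\mathcal H=H_1[f|\mathcal M]$.

Write $Q_1(f)=Q^+-\mathcal Lf$, with $\mathcal L=\iint Bf_*\varpi'\,d\omega\,dq$. By (2.7) and Lemmas 4 and 7(a),
$$B\le C(p^0q^0)^a,\qquad\qquad Bf_*\varpi'\ge c\,(p^0)^a\ \text{ on }W_p\text{ for }p^0\ge L_0. \tag{5.1}$$
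In particular, $\mathcal L\ge c\,(p^0)^a$ for $p^0\ge L_0$.

### 5.1. Moments

We use the gain of a factor $1/k$ in Lemma 7(c), as Bobylev [3] did in the Newtonian case. For all large integers $k$,
$$\frac{dM_k}{dt}\le\iiint Bff_*(p'^0)^k-\int\mathcal Lf(p^0)^k\le-cM_{k+a}+C_kM_{k-1+a}M_{1+a}+C_k. \tag{5.2}$$

Let $a<1$. Interpolation with $M_1$ bounds the product in (5.2) by $CM_{k+a}^{\vartheta}$, where $\vartheta=\frac{k-2+2a}{k-1+a}<1$. All moments are therefore bounded uniformly on $[0,T)$, and $T=\infty$.

Let $a=1$, and put $E_N(t)=\int_{p^0>N}f(t)\,p^0\,dp$. By Hölder's inequality,
$$M_k\le CM_{k+1}^{1-1/k},\qquad M_2\le N\Lambda+E_N^{1-1/k}M_{k+1}^{1/k}.$$
So (5.2) bounds all moments uniformly on $[0,T)$ as soon as
$$\lim_{N\to\infty}\ \sup_{t<T}E_N(t)=0. \tag{5.3}$$

### 5.2. The case $a=1$

Suppose that $T<\infty$. We prove (5.3), which contradicts maximality. The idea is that energy at very high momenta raises slow particles to high momenta at a definite rate.

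Since $\|Q_1(f)\|_{L^1}\le C\Lambda^2$, the solution has a limit $f(T)$ in $L^1$, of finite energy. Since $\mathcal L\le Cp^0$,
$$f(t,p)\le e^{Cp^0(T-t)}f(T,p). \tag{5.4}$$
Fix $m\ge4$. Let $N\to\infty$, and consider times $t\in I_N=[T-1/N,T)$. The number $n(t)=\int_{p^0>N}f(t)\,dp$ satisfies
$$\frac{dn}{dt}=\frac12\iiint Bff_*\varpi'\,\big[\mathbf 1_{p'^0>N}+\mathbf 1_{q'^0>N}-\mathbf 1_{p^0>N}-\mathbf 1_{q^0>N}\big].$$
We distinguish four kinds of collisions.

- Both incoming energies are at most $N$. The bracket is nonnegative.
- One incoming energy lies in $(N,mN]$. By (5.1) and (5.4), the contribution is at least $-Ce^{Cm}E_N(T)$.
- Both incoming energies exceed $mN$. By Lemma 7(c), the bracket vanishes outside a set of $\omega$ of measure at most $2/m$. The contribution is at least $-Cm^{-1}E_{mN}(t)$.
- We have $p^0>mN$ and $q^0\le N$, or the reverse. The bracket is nonnegative, and it equals $1$ outside a set of $\omega$ of measure at most $4/m$. For large $m$, it therefore equals $1$ on at least half of $W_p$. By (5.1), the contribution is at least $cE_{mN}(t)$.

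The constants $c,C$ do not depend on $m$. We fix $m$ large and obtain, on $I_N$,
$$\frac{dn}{dt}\ge\frac c2E_{mN}(t)-C_mE_N(T).$$
Integrate over $I_N$ and use $Nn(T)\le E_N(T)\to0$. This gives times $t_N\in I_N$ with $E_{mN}(t_N)\to0$. By (5.4), for each fixed $N_0$,
$$\limsup_{N\to\infty}E_{N_0}(t_N)\le e^{Cm}E_{N_0}(T).$$
The energy is thus tight along $(t_N)$, so $f(T)$ has the same energy as $f(0)$. By Scheffé's lemma, $f$ is continuous from $[0,T]$ into $L^1_1$. This implies (5.3), and hence $T=\infty$.

The entropy inequality and (2.5) now give $\mathcal H(t)\le e^{-\lambda t}\mathcal H(0)$. By (1.3), $f(t)\to\mathcal M$ in $L^1$, and then in $L^1_1$ because the energies agree. So (5.3) holds on $[0,\infty)$, and all moments are uniformly bounded.

### 5.3. The case $a<1$

Let $\varrho=(\sqrt f-\sqrt{\mathcal M})^2$ and $Y_k=\int(p^0)^k\varrho\,dp$, so that $Y_0\le\mathcal H$.

For a.e. $p$, the function $f\exp\int_0^t\mathcal L$ is nondecreasing and absolutely continuous in time. So $\sqrt f$ is absolutely continuous in time. The arithmetic-geometric mean and Cauchy-Schwarz inequalities give
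$$\partial_t\varrho+\mathcal L\varrho\le\big(\sqrt{Q^+}-\sqrt{\mathcal L\mathcal M}\big)^2\le\iint B\Big(\sqrt{f'f'_*\varpi}-\sqrt{\mathcal Mf_*\varpi'}\Big)^2d\omega\,dq.$$
The last difference vanishes when $f=\mathcal M$, and $1-\mathcal M$ is bounded below. Replacing the factors one at a time by their equilibrium values, we bound its square by
$$4\Big(\sqrt{f'f'_*}-\sqrt{\mathcal M'\mathcal M'_*}\Big)^2+4\mathcal M\varrho_*+Ce^{-cP^0}(\varrho+\varrho_*+\varrho'+\varrho'_*).$$

Multiply by $B(p^0)^k$ and integrate. The last two terms give at most $C_kY_a$. In the first, exchange $(p,q)$ with $(p',q')$ and use Lemma 7(c). Since $(P^0)^k\le(p^0)^k+2^k(p^0)^{k-1}(q^0)^k$ and the moments are bounded, it gives at most
$$\frac Ck\iint(p^0q^0)^a(P^0)^k\,\varrho\,(f_*+\mathcal M_*)\le\frac CkY_{k+a}+C_kY_{k-1+a},$$
with $C$ independent of $k$. Fix a large integer $k\ge2$. The lower bound on $\mathcal L$ and interpolation yield
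$$\frac{dY_k}{dt}\le-cY_k+C\mathcal H. \tag{5.5}$$

At each time, Theorem 1 with $\nu\equiv1$ gives an equilibrium $\mathcal N$ with $\int(\sqrt f-\sqrt{\mathcal N})^2\le C\mathcal D_1(f)$. By (2.3), its parameters stay in a compact subset of $\{\alpha>|\xi|\}$. On this subset, $\int(p^0)^l(\sqrt{\mathcal N}-\sqrt{\mathcal M})^2$ is comparable to the squared distance between the parameters, both for $l=0$ and for $l=k$. Consequently,
$$\int(p^0)^k\big(\sqrt f-\sqrt{\mathcal N}\big)^2\le C\big(Y_k+\mathcal D_1(f)\big).$$
By (1.4) and (3.14), splitting the integral at $p^0=N\ge1$,
$$\mathcal H\le C\int p^0\big(\sqrt f-\sqrt{\mathcal N}\big)^2\le CN\,\mathcal D_1(f)+CN^{1-k}Y_k.$$

Set $\mathcal F=\mathcal H+N^{-3/2}Y_k$. The entropy inequality and (5.5) give, in time-integrated form,
$$\frac{d\mathcal F}{dt}\le-\big(cN^{-1}-CN^{-3/2}\big)\mathcal H-\big(cN^{-3/2}-CN^{-k}\big)Y_k.$$
For $N$ large, the right side is at most $-\lambda\mathcal F$ with $\lambda>0$. So $\mathcal H$ decays exponentially.

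### 5.4. End of the proof

For every $a\in[0,1]$, the Cauchy-Schwarz inequality and (1.3) give a weighted Csiszár-Kullback-Pinsker inequality of the type proved in [5]:
$$\|f-\mathcal M\|_{L^1_k}^2\le2\big(\|f\|_{L^1_{2k}}+\|\mathcal M\|_{L^1_{2k}}\big)\,\mathcal H.$$
The moments are uniformly bounded, so Theorem 2 follows. ∎

## Appendix A. Technical results

**Lemma 7.**

*(a) We have $p^0/q^0\le s\le4p^0q^0$.*

*(b) For every $p$ and every $\delta\le1$, we have $|\{q\in\mathcal B_L:g\le\delta\}|\le CL\delta^3$.*

*(c) For $k\ge1$, we have $\int(p'^0)^k\,d\omega\le(P^0)^k/(k+1)$. If $P^0\ge4N$, the set of $\omega$ such that $\min(p'^0,q'^0)\le N$ has measure at most $4N/P^0$.*

*Proof.* (a) We have $s=2+2(p^0q^0-p\cdot q)$. Use $1+|p||q|\le p^0q^0$ for the upper bound, and $q^0-|q|\ge1/(2q^0)$ for the lower bound.

(b) Both $g$ and $dq/q^0$ are Lorentz invariant. In the rest frame of $p$ we have $g^2=2(q^0-1)$, so $g\le\delta$ implies $|q|\le2\delta$.

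(c) By (1.1), $p'^0$ is uniformly distributed on a subinterval of $[0,P^0]$ centred at $P^0/2$. By convexity, its $k$-th moment is largest when the subinterval is all of $[0,P^0]$. If the subinterval meets $[0,N]$, its length is at least $P^0-2N\ge P^0/2$. This gives the second bound. ∎

The next estimate is of Carleman type; compare with the representation in [17].

**Lemma 8.** *For measurable $u\ge0$ and $M\ge1$, and for every $p$,*
$$\iint\frac g{\sqrt s}\,u(p')\,\mathbf 1_{q^0\le M(p')}\,d\omega\,\frac{dq}{q^0}\le\int\frac{M(y)\,u(y)}{y^0\,|p-y|}\,dy. \tag{A.1}$$
*In particular, for every measurable set $E$,*
$$\int_{\mathcal B_L}\int\mathbf 1_{g\ge\delta}\,\big(\mathbf 1_E(p')+\mathbf 1_E(q')\big)\,d\omega\,dq\le C_{L,\delta}\,\frac{|E|^{2/3}}{p^0}. \tag{A.2}$$

*Proof.* In (1.2), integrate out $q'$ and write $y=p'$. By the coarea formula, the left side of (A.1) equals
$$\frac1{2\pi}\int\frac{u(y)\,dy}{y^0}\int_{q^0\le M(y)}\delta\Big(q^0(p^0-y^0)-q\cdot(p-y)-\tfrac12g(p,y)^2\Big)\mathbf 1_{p^0+q^0>y^0}\,\frac{dq}{q^0}.$$
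In polar coordinates, $dq/q^0=|q|\,dq^0\,dn$, where $dn$ is the surface measure on $\mathbb S^2$. The integral of the Dirac mass in $n$ is at most $2\pi/(|q||p-y|)$. This proves (A.1).

For (A.2), note that $p^0\le y^0+|p-y|$, so that
$$\frac1{y^0|p-y|}\le\frac1{p^0}\Big(\frac1{|y|}+\frac1{|p-y|}\Big).$$
We conclude with $\int_E|x-y|^{-1}dy\le C|E|^{2/3}$ and the symmetry between $p'$ and $q'$. ∎

## Appendix B. The local Cauchy problem

**Lemma 9.** *Assume $\sigma\le\sigma_1s$. Every $f^{in}\in\mathcal X$ gives rise to a unique solution, on a time interval whose length depends only on $\sigma_1$ and an upper bound on $\|f^{in}\|_{L^1_2}$. It conserves mass, momentum and energy, and*
$$H_1(f(t_2))+\int_{t_1}^{t_2}\mathcal D_1(f)\,dt\le H_1(f(t_1))\qquad(t_1\le t_2).$$

*Proof.* **Truncation.** Replace $B$ by $B_n=B\mathbf 1_{P^0\le n}$. The collision operator becomes Lipschitz in $L^1$ on $\{0\le f\le1\}$. It has the form $(1-f)G_n-f\mathcal L_n$, with $G_n,\mathcal L_n$ bounded and nonnegative. Composing it with $f\mapsto\min(f_+,1)$ and applying the Cauchy-Lipschitz theorem, we get a global conservative solution with values in $[0,1]$.

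Data that are bounded away from $0$ and $1$ on $\mathcal B_n$ remain so on bounded time intervals, and they satisfy the entropy identity. The entropy inequality for general data follows by approximation and Fatou's lemma.

**Moments.** We have $B\le Cp^0q^0$ and $(p'^0)^k+(q'^0)^k\le(P^0)^k$. Hence $\frac d{dt}M_k\le C_kM_2M_k$ for integers $k\ge2$. The case $k=2$ fixes a time interval on which all moments are bounded, uniformly in $n$.

**Stability.** We follow the classical argument of Di Blasio [12]. Let $f,\tilde f$ be solutions with bounded moments for $B_n$ and $B_m$, where $n\le m\le\infty$. Put $d=f-\tilde f$ and $\psi=p^0\operatorname{sign}d$. The difference of the kernels contributes at most $C/n$ to $\frac d{dt}\|d\|_{L^1_1}$. The rest is
$$\frac12\iiint B_m\Big[\frac{d\,(f+\tilde f)_*+d_*(f+\tilde f)}2\,\varpi'+\tilde f\tilde f_*(\varpi'-\tilde\varpi')\Big](\psi'+\psi'_*-\psi-\psi_*).$$
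Since $d\,(\psi'+\psi'_*-\psi-\psi_*)\le2|d|\,q^0$, the first part is at most $C\|d\|_{L^1_1}$.

In the second part, use $|\varpi'-\tilde\varpi'|\le|d'|+|d'_*|$ and exchange $(p,q)$ with $(p',q')$. By (A.1) with $M(y)=2y^0$, and since $\tilde f\le1$,
$$\sup_p\iint BP^0\tilde f'\tilde f'_*\,d\omega\,dq\le C\sup_p\int\frac{(y^0)^4\tilde f(y)}{|p-y|}\,dy\le C\big(\|\tilde f\|_{L^1_4}+\|\tilde f\|_{L^1_8}^{1/2}\big).$$
Altogether,
$$\frac d{dt}\|d\|_{L^1_1}\le C\|d\|_{L^1_1}+\frac Cn.$$
This gives uniqueness, and convergence of the approximations in $L^1_1$. By interpolation, the approximations and their collision terms converge in every $L^1_k$, so the limit is a conservative solution. The entropy converges, by (3.1) and dominated convergence. Fatou's lemma then gives the entropy inequality from time $0$, and uniqueness extends it to any initial time. ∎
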